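\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\title{Strong degenerate constraining: the optimal hypothesis\\ and arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the $C^2$ wells $g$ such that stiff potentials $g\circ f$ always produce a limit motion on the hypersurface $[f=0]$. They are those for which $g/g'$ tends to zero and the period of the oscillations in the well is a regularly varying function of the energy. We also obtain the limit motion for smooth potentials $\sum g_i\circ f_i$ in codimension $k$, for initial velocities outside $k-2$ hyperplanes, when the wells have distinct orders of degeneracy. No non-resonance condition is needed. If two finite orders coincide, the limit may fail to exist.
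\end{abstract}

\section{Introduction}

A mechanical system can be confined to a submanifold $M$ of its configuration space in two ways. One can restrict the Lagrangian to $TM$, or one can add a potential with minimum on $M$ and let its stiffness go to infinity. The two procedures may disagree. If the initial velocity is not tangent to $M$, the system vibrates across $M$ with vanishing amplitude but finite energy, and this energy acts on the slow motion as an additional potential.

Rubin and Ungar \cite{RU} computed this potential for a hypersurface. Takens \cite{Ta} did so in higher codimension, when the normal Hessian is smoothly diagonalizable with non-resonant frequencies. He also found an example in codimension two with no unique limit motion. Bornemann and Sch\"utte \cite{BS} and Bornemann \cite{Bo} based the theory on weak convergence, and \cite{Bo} allows transversal crossings of resonances. A recent account, with formal applications to continua, is \cite{DG}. In all these works the normal Hessian is positive definite.

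Burgos \cite{Bu} removed this assumption for hypersurfaces. He found the limit motion for potentials $g\circ f$ such that $g/g'$ extends to a $C^1$ function vanishing at the origin. To our knowledge this is the strongest result available for degenerate potentials and non tangential velocities. It leaves two questions: which functions $g$ have a limit motion, and what happens in higher codimension. We answer the first completely and the second for a large class of potentials.

Consider a complete Riemannian manifold $N$ and the Lagrangians
\begin{equation}\label{Lag}
L_\eps(x,\dot x)=\tfrac12\Vert\dot x\Vert^2-\eps^{-2}U(x),\qquad \eps>0.
\end{equation}
Given a point $p$ in $M=[U=0]$ and a vector $v$ in $T_pN$, denote by $x_\eps$ the motion with $x_\eps(0)=p$ and $\dot x_\eps(0)=v$. Write $v=v_\Vert+v_\perp$ with $v_\Vert$ tangent and $v_\perp$ normal to $M$.

A \emph{profile} is a nonnegative $C^2$ function $g:\R\to\R$ whose only zero is the origin. In codimension one we take $U=g\circ f$. As in \cite{Bu}, $\dim N\geq2$, the metric is $C^2$, and $f$ is a $C^3$ function having zero as a regular value. For small $e>0$, let $J(e)$ be the component of $[g<e]$ containing the origin and let $W(e)$ be its length.

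\bigskip
\noindent\textbf{Hypothesis:} The profile $g$ verifies:
\begin{enumerate}
\item[(i)] $g'(r)\neq0$ for small $r\neq0$, and $g(r)/g'(r)\to0$ as $r\to0$.
\item[(ii)] The period of the oscillator $\ddot r=-g'(r)$ at energy $e$,
$$P(e)=2\int_{J(e)}\frac{dr}{\sqrt{2(e-g(r))}},$$
is regularly varying at zero. That is, there is a real $\alpha$, the \emph{index} of $g$, such that $P(se)/P(e)\to s^{\alpha-1/2}$ as $e\to0^+$ for every $s>0$.
\end{enumerate}

The following remarks, justified in section \ref{S2}, place the Hypothesis in context.
\begin{itemize}
\item The index lies in $[0,1/2]$.
\item If $g/(rg')$ has finite limits $\alpha_\pm$ as $r\to0^\pm$, then the Hypothesis holds with $\alpha=\min(\alpha_+,\alpha_-)$. So it contains the hypothesis of \cite{Bu}, with the same $\alpha$. It also covers asymmetric wells, such as $r^4$ for $r\geq0$ glued to $\exp(-r^{-2})$ for $r<0$.
\item A $C^\infty$ profile vanishing to finite order $2m$ verifies the Hypothesis with $\alpha=1/(2m)$. A \emph{flat} profile, that is, a $C^\infty$ profile all of whose derivatives vanish at zero, may or may not verify it. If it does, then $\alpha=0$.
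\end{itemize}

Near $M$ put $\lambda=\Vert\grad f\Vert$ and $n=\lambda^{-1}\grad f$. Let $D$ and $\nabla$ be the Levi-Civita connections of $N$ and $M$. The field $\kappa=D_nn$ is the \emph{equipotential distortion} of \cite{Bu}.

\begin{teo}\label{Main}
For a profile $g$ the following are equivalent.
\begin{enumerate}
\item[(a)] The family $(x_\eps)$ converges locally uniformly as $\eps\to0^+$ for all $N$, $f$, $p$ and $v$.
\item[(b)] It does so for all $p$ and $v$ when $N$ is $\R^3$ with a complete $C^\infty$ metric and $f$ is the first coordinate.
\item[(c)] The profile verifies the Hypothesis.
\end{enumerate}
In this case the limit is the unique solution $x:\R\to M$ of
\begin{equation}\label{limit}
\nabla_{\dot x}\dot x+\frac{\Vert v_\perp\Vert^2}{2\alpha+1}\left(\frac{\lambda(x)}{\lambda(p)}\right)^{\frac2{2\alpha+1}}\kappa(x)=0,\qquad x(0)=p,\quad\dot x(0)=v_\Vert.
\end{equation}
\end{teo}

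Equation \eqref{limit} is the one found in \cite{Bu}. Thus a profile which always has a limit motion can obey no other law. Note that (a) assumes no monotonicity of $g$ and nothing about the form of the limit.

The rate at which $g$ vanishes does not decide the matter. Consider the flat profiles
$$g(r)=(2+\sin r^{-j})\exp(-r^{-2}),\qquad j=2,3.$$
For $j=2$ the derivative of $g/g'$ is discontinuous, so \cite{Bu} does not apply, but $g/(rg')\to0$ and the limit always exists. For $j=3$ the critical points accumulate at zero, so the limit fails to exist for some smooth metric. The profile $r^6(2+\sin\log|r|)$ verifies (i) but not (ii): by Lemma \ref{width} and self-similarity, (ii) would force $W$ to be a pure power.

We turn to codimension $k<\dim N$. Now the metric is $C^\infty$, the map $(f_1,\dots,f_k):N\to\R^k$ is $C^\infty$ with zero as a regular value, and
$$U=g_1\circ f_1+\dots+g_k\circ f_k.$$
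Let $n_1,\dots,n_k$ be the Gram--Schmidt orthonormalization of $\grad f_1,\dots,\grad f_k$, and put
$$\lambda_i=df_i(n_i)=\frac{\Vert df_1\wedge\dots\wedge df_i\Vert}{\Vert df_1\wedge\dots\wedge df_{i-1}\Vert}.$$

\begin{teo}\label{Main2}
Let $g_1,\dots,g_k$ be $C^\infty$ profiles verifying the Hypothesis with indices $\alpha_1>\dots>\alpha_k$. Suppose that $\langle v,n_i(p)\rangle\neq0$ for $i\leq k-2$. Then $(x_\eps)$ converges locally uniformly to the motion on $M$ with initial conditions $(p,v_\Vert)$ in the potential
$$U_{\rm eff}(x)=\sum_{i=1}^k\frac{\langle v,n_i(p)\rangle^2}2\left(\frac{\lambda_i(x)}{\lambda_i(p)}\right)^{\frac2{2\alpha_i+1}}.$$
\end{teo}

For instance, $U=f_1^2+f_2^4$ has a limit motion for every metric and every $v$, and
$$U_{\rm eff}=\theta_1\Vert df_1\Vert+\theta_2\left(\Vert df_1\wedge df_2\Vert/\Vert df_1\Vert\right)^{4/3}$$
with constants $\theta_1,\theta_2$. The normal vibrations take place on different time scales, and this replaces the non-resonance conditions of \cite{Ta,Bo}. The assumptions on the profiles cannot be dropped.

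\begin{teo}\label{Main3}
Let $g_1,\dots,g_k$ be $C^\infty$ profiles. Suppose that one of them does not verify the Hypothesis, or that two of them vanish to the same finite order. Then there are smooth data, with $\langle v,n_i(p)\rangle\neq0$ for every $i$, such that $(x_\eps)$ does not converge.
\end{teo}

\begin{cor}
In codimension two, a pair of real analytic profiles has a limit motion for all smooth data if and only if their orders of vanishing differ.
\end{cor}

Two cases remain open. We do not know whether the $k-2$ exceptional hyperplanes in Theorem \ref{Main2} can be removed, and we do not treat two or more flat profiles verifying the Hypothesis.

We follow \cite{BS,Bo,Bu} in deducing the limit equation from a weak virial theorem. The proof of that theorem in \cite{Bu} differentiates $g/g'$; ours follows the individual oscillations. For the converse, we observe that as $\eps$ varies the extreme value of a motion sweeps all the small energy levels, so every irregularity of $g$ is met by some motion. We combine this with Liouville's theorem, which we use to discard exceptional initial data as in the work of Anosov \cite{An} and Kasuga \cite{Ka}. Theorem \ref{Main2} relies on the classical one frequency averaging to high order \cite{Kr,Ne}, applied to one time scale after another.

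\section{Preliminaries on regular variation}\label{S2}

Throughout, $C$ denotes positive constants independent of $\eps$ and $e$, and $\wto$ denotes weak star convergence in $L^\infty$.

A positive measurable function $Q$ is regularly varying at zero with exponent $\beta$ if $Q(se)/Q(e)\to s^\beta$ for all $s>0$. The convergence is then locally uniform in $s$. Moreover, for each $\eta>0$ Potter's bounds
$$\tfrac12s^{\beta+\eta}\leq Q(se)/Q(e)\leq2s^{\beta-\eta},\qquad 0<s\leq1,$$
hold for small $e$ (\cite{BGT}, Theorems 1.5.2 and 1.5.6). It follows that $\log Q(e)/\log e\to\beta$, and that a sum of two such functions is regularly varying with the smaller exponent.

Every profile is $O(r^2)$ at zero, hence
\begin{equation}\label{Wlow}
W(e)\geq\sqrt e/C,\qquad W(e)\to0\quad\text{as }e\to0^+.
\end{equation}
Under (i), $g$ is strictly monotone on each side of zero near the origin, and the \emph{action} is
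$$A(e)=2\int_{J(e)}\sqrt{2(e-g)}\,dr=\int_0^eP.$$
Let $\omega_\alpha$ be the measure on $[0,\infty)$ with distribution function $s^\alpha$, so that $\omega_0$ is the unit mass at zero.

\begin{lema}\label{width}
Under the Hypothesis, $0\leq\alpha\leq1/2$, $W$ is regularly varying with exponent $\alpha$, and locally uniformly in $E>0$
\begin{equation}\label{PW}
\frac{\sqrt e\,P(eE)}{2W(e)}\longrightarrow\int_{[0,E)}\frac{d\omega_\alpha(s)}{\sqrt{2(E-s)}}.
\end{equation}
\end{lema}
\begin{proof}
We have $P(e)\geq W(e)\sqrt{2/e}\geq1/C$ and $eP(e)\leq CA(e)\leq C\sqrt e$. This gives the bounds on $\alpha$. Fubini's theorem gives Abel's formula, and Potter's bounds allow dominated convergence in it:
$$W(e)=\frac{\sqrt e}{\sqrt2\,\pi}\int_0^1\frac{P(se)}{\sqrt{1-s}}\,ds\sim\frac{B(\alpha+\frac12,\frac12)}{\sqrt2\,\pi}\,\sqrt e\,P(e).$$
Here $B$ is the beta function. So $W$ is regularly varying, and the left side of \eqref{PW} tends to $2^{-1/2}\pi E^{\alpha-1/2}/B(\alpha+\frac12,\frac12)$. This equals the right side: directly if $\alpha=0$, and by the identity $\alpha B(\alpha,\frac12)B(\alpha+\frac12,\frac12)=\pi$ otherwise.
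\end{proof}

For a flat profile $W(e)\geq e^\eta$ for every $\eta>0$ and small $e$. Hence the index of a flat profile verifying the Hypothesis is zero.

\begin{lema}\label{criterion}
If (i) holds and $eP(e)/A(e)\to\alpha+1/2$, then (ii) holds. If $g/(rg')$ has finite limits $\alpha_\pm$ as $r\to0^\pm$, then the Hypothesis holds with $\alpha=\min(\alpha_+,\alpha_-)$.
\end{lema}
\begin{proof}
Integrating $(\log A)'=P/A$ gives $A(se)/A(e)\to s^{\alpha+1/2}$, and the first claim follows. In the second claim (i) is clear. Let $A_\pm$ and $P_\pm$ be the contributions of the two halves $J_\pm$ of $J(e)$. An integration by parts gives
$$A_\pm=2\int_{J_\pm}\frac{rg'\,dr}{\sqrt{2(e-g)}},\qquad eP_\pm-\tfrac12A_\pm=2\int_{J_\pm}\frac{g\,dr}{\sqrt{2(e-g)}}=(\alpha_\pm+o(1))A_\pm.$$
As before, $P_\pm$ is regularly varying with exponent $\alpha_\pm-1/2$. Finally, $P=P_++P_-$.
\end{proof}

\section{Preliminaries on the limit curve}\label{S3}

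In this section $U=g\circ f$ with an arbitrary profile. Fix $T>0$ and write $V=\eps^{-2}g$. We usually omit the index $\eps$. By conservation of energy, $\Vert\dot x_\eps\Vert\leq\Vert v\Vert$ and $V(f(x_\eps))\leq\Vert v\Vert^2/2$. Therefore $x_\eps$ is defined for all times, it stays in a fixed compact set for $|t|\leq T$, and $r=f(x_\eps)$ tends uniformly to zero.

The symmetry of the Hessian of $f$ gives, for every $w\perp n$,
\begin{equation}\label{kappa}
\langle\kappa,w\rangle=\lambda^{-1}\langle D_n\grad f,w\rangle=\lambda^{-1}\langle D_w\grad f,n\rangle=d(\log\lambda)(w).
\end{equation}
Split $\dot x_\eps=un+w$ with $w\perp n$. Put $b=\langle w,D_wn\rangle$ and $c=\langle w,\kappa\rangle$. The motion equation $D_t\dot x_\eps=-\lambda V'(r)n$ becomes
\begin{gather}
\dot r=\lambda u,\qquad\dot u=-\lambda V'(r)+b+cu,\label{radial}\\
D_tw=-(b+cu)n-uD_wn-u^2\kappa.\label{tangential}
\end{gather}
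The radial energy $E=u^2/2+V(r)$ verifies $\dot E=bu+cu^2$.

It is convenient to consider \eqref{radial} on its own. A \emph{radial sequence} is a sequence of solutions of \eqref{radial} on $[-T,T]$, with $\eps=\eps_j\to0$, such that $r(0)=0$, $E$ is uniformly bounded, and the coefficients $\lambda,b,c$ are continuous functions of time converging uniformly to limits $\bar\lambda>0$, $\bar b$, $\bar c$. For such a sequence $r\to0$ uniformly, so $u=\dot r/\lambda\wto0$. After passing to a subsequence, which we always do, $E\to\bar E$ uniformly and $u^2\wto\sigma$, with
\begin{equation}\label{Ebar}
\dot{\bar E}=\bar c\,\sigma,\qquad0\leq\sigma\leq2\bar E.
\end{equation}
By Gronwall's inequality, $\bar E$ is either identically zero or everywhere positive.

\begin{lema}\label{limitcurve}
Every sequence $\eps_j\to0$ has a subsequence along which $x_\eps$ converges uniformly on $[-T,T]$ to a curve $x$ in $M$ with Lipschitz velocity, and $(r,u)$ is a radial sequence. Moreover $\dot x(0)=v_\Vert$, $\bar E(0)=\Vert v_\perp\Vert^2/2$ and
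$$\bar c=\frac d{dt}\log\lambda(x),\qquad\nabla_{\dot x}\dot x=-\sigma\kappa(x)\quad\text{a.e.}$$
\end{lema}
\begin{proof}
The right side of \eqref{tangential} is bounded. By the Arzel\`a--Ascoli theorem, $x_\eps$ and $w$ converge uniformly along a subsequence, and then so do $\lambda$, $b$ and $c$. Since $u\wto0$, the limit of $w$ is $\dot x$. The first formula now follows from \eqref{kappa}. The second is the tangential part of the weak limit of \eqref{tangential}.
\end{proof}

In particular, if $v_\perp=0$ then $\sigma=0$, and the motions converge to a geodesic for every profile.

\section{The proof in codimension one}

\subsection{The weak virial theorem}

In this subsection $g$ verifies (i), and we consider a radial sequence with $0<E_1\leq E\leq E_2$. Let $F$ be the infimum of $|V'|$ over the points of $J(\eps^2E_2)$ where $V\geq E_1/2$. By (i), $F\to\infty$. A \emph{swing} is a time interval between two consecutive zeros of $u$. The terms $o(1)$ below are uniform in time.

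\begin{lema}\label{swings}
For small $\eps$ the following hold.
\begin{enumerate}
\item[(1)] Every time interval free of zeros of $u$ has length $o(1)$.
\item[(2)] During a swing, $r$ crosses the whole of $J(\eps^2E_1)$ monotonically. So a swing lasts at least $W(\eps^2E_1)/C$.
\item[(3)] The zero of $r$ cuts a swing in two halves. On each half, $u^2/2=(1+o(1))(E_*-V(r))$, where $E_*$ is the value of $E$ at the end of that half where $u=0$.
\end{enumerate}
\end{lema}
\begin{proof}
Where $V\geq E_1/2$, the derivative $\dot u$ has the sign of $-r$ and $|\dot u|\geq F/C$. Elsewhere $|u|\geq\sqrt{E_1}$. On an interval free of zeros of $u$ the function $r$ is monotone, so its length is at most $C/F+CW(\eps^2E_2)$. This proves (1). At a zero of $u$ we have $V=E\geq E_1$. Hence these zeros are simple and occur alternately with $r>0$ and $r<0$, which proves (2).

For (3), let $r_*$ be the turning point. Since $|\dot E|\leq C|\dot r|$, we have $u^2/2=E_*-V(r)+O(|r-r_*|)$. On the other hand, $E_*-V(r)\geq\min(F|r-r_*|,E_1/2)$ and $|r-r_*|=o(1)$.
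\end{proof}

For a measure $\omega$ and a function $\phi\geq0$ define
$$S_\phi(E)=\int_{[0,E)}\frac{\phi(E-s)}{\sqrt{2(E-s)}}\,d\omega(s),\qquad\Pi_\omega(E)=\frac{2S_{\rm id}(E)}{S_1(E)},$$
with $\Pi_\omega(E)=0$ if $S_1(E)$ is zero or infinite. Note that $0\leq\Pi_\omega(E)\leq2E$. For $\omega=\omega_\alpha$ the numerator is a multiple of $E^{\alpha+1/2}$ and the denominator is its derivative, so
\begin{equation}\label{Pialpha}
\Pi_{\omega_\alpha}(E)=\frac{2E}{2\alpha+1}.
\end{equation}

\begin{lema}\label{virial}
Let $E_3>E_2$ and $0<\delta_j\leq CW(\eps_j^2E_1)$. Suppose that the measures with distribution functions $s\mapsto W(\eps_j^2s)/\delta_j$ converge vaguely on $[0,E_3)$ to a locally finite measure $\omega$. Suppose also that
\begin{equation}\label{nolinger}
\lim_{\eta\to0}\ \limsup_{j\to\infty}\ \big|\{t:u^2/2<\eta\}\big|=0.
\end{equation}
Then $\sigma=\Pi_\omega(\bar E)$ almost everywhere.
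\end{lema}
\begin{proof}
Let $\phi\geq0$ be continuous and vanish near zero. Then $\phi(\xi)/\sqrt{2\xi}$, extended by zero to $\xi\leq0$, is continuous. On a swing $I$ we have $dt=|dr|/(\lambda|u|)$, and $E$ and $\lambda$ vary by $o(1)$ by Lemma \ref{swings}(1). The measures in the statement are the images of $dr/\delta_j$ under $V$. Hence, for any $t_0\in I$,
$$\int_I\phi(u^2/2)\,dt=\frac{\delta_j}{\bar\lambda(t_0)}\,S_\phi(\bar E(t_0))+o(\delta_j).$$
Define $m_j=\delta_j/(\bar\lambda|I|)$ on each swing $I$, and $m_j=0$ outside the swings. These functions are bounded by Lemma \ref{swings}(2), so we may assume $m_j\wto m$. Summing over the swings contained in any given interval shows that
$$\phi(u^2/2)\wto m\,S_\phi(\bar E).$$
Take such functions $\phi_l$ increasing to $1$ on $(0,\infty)$, with $\phi_l=1$ on $[1/l,\infty)$. By \eqref{nolinger} and monotone convergence, $mS_1(\bar E)=1$ almost everywhere. The functions $2\xi\phi_l(\xi)$ converge uniformly to $2\xi$, so $\sigma=2mS_{\rm id}(\bar E)$. The result follows.
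\end{proof}

\begin{prop}\label{virial2}
Under the Hypothesis, every radial sequence has $\sigma=2\bar E/(2\alpha+1)$.
\end{prop}
\begin{proof}
If $\bar E=0$ there is nothing to prove. Otherwise bounds $E_1$ and $E_2$ exist. Take $\delta_j=W(\eps_j^2)$, so that $\omega=\omega_\alpha$ by Lemma \ref{width}. By \eqref{Pialpha} it suffices to check \eqref{nolinger}.

Let $0\leq\phi\leq1$ be continuous, equal to $0$ on $[0,2\eta]$ and to $1$ on $[3\eta,\infty)$. By Lemma \ref{swings}(3), the time with $u^2/2<\eta$ during a half swing is at most
$$C\int_{J(\eps^2E_*)}\frac{1-\phi(E_*-V)}{\sqrt{2(E_*-V)}}\,dr=C\delta_j\big(S_1(E_*)-S_\phi(E_*)+o(1)\big).$$
Here we used \eqref{PW} for the first term, whose integral is $\eps P(\eps^2E_*)/2$. For small $\eta$ we have $S_1-S_\phi\leq C\sqrt\eta$ on $[E_1,E_2]$. There are at most $C/\delta_j$ swings, and the time outside them is $o(1)$. So the upper limit in \eqref{nolinger} is at most $C\sqrt\eta$.
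\end{proof}

\subsection{Test metrics}

In this subsection and the next, $g$ is a profile verifying (b) of Theorem \ref{Main}. Given $0\leq\beta\leq3$ and $\gamma\geq0$, choose a smooth metric on $\R^3$ which is independent of $z$, is Euclidean for large $r^2+y^2$, and for $|r|,|y|\leq1$ equals
$$\lambda^{-2}dr^2+dy^2+\frac{dz^2}{2(4+\gamma-\gamma r-\beta y)},\qquad\lambda=\exp y.$$
Take $f=r$ and fix the conserved momentum of $z$ at $1$. Up to a constant, the reduced Hamiltonian is $\frac12\lambda^2p_r^2+\frac12q^2+V(r)-\gamma r-\beta y$. With $u=\lambda p_r$,
\begin{equation}\label{model}
\dot r=\lambda u,\quad\dot p_r=\gamma-V'(r),\quad\dot y=q,\quad\dot q=\beta-u^2,\quad\dot E=qu^2+\gamma\dot r.
\end{equation}
We start at $r=0$ with $u>0$. The remaining data $\zeta=(y,q,E)|_{t=0}$ range over the box $\mathcal B$ given by $|y|,|q|,|E-1|<1/4$. Take $T=1/100$. By \eqref{model}, for small $\eps$ and all $\zeta\in\mathcal B$,
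$$|r|,|y|,|q|<1,\qquad2/3<E<3/2\qquad\text{on }[-T,T].$$
By assumption $y$ converges uniformly as $\eps\to0$. Since $\dot q$ is bounded, $q$ converges uniformly too. By conservation of the Hamiltonian so does $E$, and $u^2=\beta-\dot q$ converges weakly. Thus the limits $\bar y,\bar q,\bar E,\sigma$ exist for the whole family, and
\begin{equation}\label{modellimit}
\dot{\bar y}=\bar q,\qquad\dot{\bar q}=\beta-\sigma,\qquad\dot{\bar E}=\bar q\,\sigma.
\end{equation}

There is a sequence $\eps_j\to0$ with $W(4\eps_j^2)\leq16\,W(\eps_j^2/4)$. Otherwise $W(16^{-l}e)\leq16^{-l}W(e)$ for some $e$ and all $l$, contradicting \eqref{Wlow}. Put $\delta_j=W(\eps_j^2/4)$. By Helly's theorem we may assume that the measures with distribution functions $W(\eps_j^2s)/\delta_j$ converge vaguely on $[0,4)$ to a measure $\omega$. This sequence and $\omega$ depend only on $g$.

Call $\zeta$ \emph{good} if, for every rational $\ell\in[1/2,2]$, the integral
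$$\mathcal I=\int_{-T}^T\left(|u|^{-1/2}+|q|^{-1/2}\right)dt$$
is bounded along some subsequence of $\eps=\eps_j\sqrt\ell$.

\begin{lema}\label{liouville}
For each $\beta$ and $\gamma$, almost every $\zeta\in\mathcal B$ is good. If $\zeta$ is good, then $\bar q\neq0$ and $\sigma>0$ almost everywhere.
\end{lema}
\begin{proof}
Consider the map $(\zeta,t)\mapsto(r,p_r,y,q)(t)$ on $\mathcal B\times[-T,T]$. Its Jacobian is $\pm1$ at $t=0$, because $\partial E/\partial p_r=\dot r$. By Liouville's theorem it is $\pm1$ everywhere.

Two preimages of a point, with times $t$ and $t'$, give two upward crossings of $r=0$ by one orbit, a time $|t-t'|$ apart. While $E>2/3$, the velocity $u$ cannot vanish in $J(2\eps^2/3)$. So the orbit traverses this interval between such crossings, and $|t-t'|\geq W(2\eps^2/3)/C$. Hence the map has multiplicity at most $C/W(2\eps^2/3)$.

In the image, $r\in J(3\eps^2/2)$ and the other variables are bounded. Therefore
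$$\int_{\mathcal B}\mathcal I\,d\zeta\leq C\,\frac{W(3\eps^2/2)}{W(2\eps^2/3)}\leq16\,C\qquad\text{for }\eps=\eps_j\sqrt\ell.$$
Fatou's lemma gives the first claim. For good $\zeta$ it also gives $\int|\bar q|^{-1/2}<\infty$. Finally, H\"older's inequality gives $|S|^5\leq\mathcal I^4\int_Su^2$ for every measurable $S\subset[-T,T]$. So $\int_S\sigma>0$ whenever $|S|>0$.
\end{proof}

\subsection{Necessity of the Hypothesis}

\begin{lema}\label{nec1}
The profile verifies (i).
\end{lema}
\begin{proof}
Take $\beta=0$, any $\gamma>0$ and a good $\zeta$. If $u$ were positive on $[0,T)$, then $\int_0^Tu^2\leq Cr(T)=o(1)$. Since $\int_0^T\sigma>0$, for all small $\eps$ the function $p_r$ has a first zero $t_\eps\in(0,T)$. Put $r_\eps=r(t_\eps)>0$.

We have $\dot p_r(t_\eps)\leq0$. If equality held, then $V'(r_\eps)=\gamma$ and the set $[r=r_\eps,\ p_r=0]$ would be invariant under \eqref{model}, contradicting uniqueness of solutions. Hence $V'(r_\eps)>\gamma$ and the zero is simple. So $r_\eps$ depends continuously on $\eps$. As it tends to zero, it takes every small positive value.

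Since $V(r_\eps)<3/2$, we obtain $g'/g>2\gamma/3$ on an interval $(0,r_0)$. As $\gamma$ is arbitrary, $g'/g\to+\infty$ at $0^+$. The profile $g(-r)$ also verifies (b), which settles the other side.
\end{proof}

From now on $\gamma=0$.

\begin{lema}\label{nec2}
There is $\mu\in(0,2]$ such that $\sigma=\mu\bar E$ almost everywhere, for every $\beta$ and every good $\zeta$.
\end{lema}
\begin{proof}
Let $\psi(E)=\Pi_\omega(E)/E$, a Borel function on $(0,4)$ with values in $[0,2]$. Fix a good $\zeta$ and a rational $\ell\in[1/2,2]$. Condition \eqref{nolinger} holds along a subsequence of $\eps_j\sqrt\ell$. Apply Lemma \ref{virial} with $(E_1,E_2,E_3)=(2/3,3/2,2)$. The limit measure is the image of $\omega$ under $s\mapsto s/\ell$, so
$$\sigma=\ell^{-1}\Pi_\omega(\ell\bar E)=\psi(\ell\bar E)\,\bar E\quad\text{a.e.}$$
The left side does not depend on $\ell$.

The function $\bar E$ is Lipschitz, and its derivative is nonzero almost everywhere by \eqref{modellimit} and Lemma \ref{liouville}. Its range is thus a nondegenerate interval $Y\subset[2/3,3/2]$. By the area formula, a subset of $Y$ is null exactly when its preimage is null. Consequently $\psi(\ell\,\cdot)=\psi$ almost everywhere on $Y$.

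By continuity of dilations in $L^1$, this holds for every real $\ell\in[1/2,2]$. By Fubini's theorem, for almost every $E\in Y$ the function $\psi$ equals $\psi(E)$ almost everywhere on $[E/2,2E]$. This interval contains $[3/4,4/3]$. So $\psi$ has an almost everywhere constant value $\mu$ on $[3/4,4/3]$, which depends only on $\omega$, and $\psi=\mu$ almost everywhere on $Y$. Hence $\sigma=\mu\bar E$, and $\mu>0$ because $\sigma>0$.
\end{proof}

Lemma \ref{nec2} describes an average over many energy levels. The next lemma shows that at an extremum of $y$ the motion detects the period at a single level.

\begin{lema}\label{turning}
Fix $\beta$, $\zeta$ and $0<T'\leq T$. Suppose that $y$ attains its maximum over $[-T',T']$ at a time $t_\eps$ bounded away from $\pm T'$. Put $E_*=E(t_\eps)$ and $e=\eps^2E_*$. Then
$$\beta\leq E_*\frac{A(e)}{eP(e)}+o(1).$$
At a minimum the opposite inequality holds.
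\end{lema}
\begin{proof}
Define
$$\tau=\int_{J(e)}\frac{dr}{\sqrt{2(E_*-V)}}=\frac{\eps P(e)}2,\qquad a=\int_{J(e)}\sqrt{2(E_*-V)}\,dr=\frac{A(e)}{2\eps}.$$
Then $a/\tau=E_*A(e)/(eP(e))\leq3$. Also $\tau\leq C(W(e)+1/F)\to0$, with $F$ as in Lemma \ref{swings} for $E_1=2/3$ and $E_2=3/2$.

Fix $K>1$ and consider the window $[t_\eps,t_\eps+K\tau]$. Since $q(t_\eps)=0$, on this window $|q|\leq3K\tau$ and $|E-E_*|\leq\Delta:=9K^2\tau^2$. Let $Q=\min(F,1/\tau)$, so that $Q\to\infty$ and $Q\Delta\to0$.

Where $V\leq E_*-Q\Delta$ we have $u^2/2=(1+O(1/Q))(E_*-V)$. Where $V>E_*-Q\Delta$ we have $|u|\leq C\sqrt{Q\Delta}$ and $|\dot u|\geq F/C$. So each visit to this second region lasts at most
$$C\sqrt{Q\Delta}/F\leq CK\tau/\sqrt F=o(\tau).$$
The same bound holds for the contribution of this region to $\tau$ and to $a$, because $|dr|\leq|dV|/F$ there.

Let $\lambda_*=\exp y(t_\eps)$. It follows that every swing in the window lasts $(\tau+o(\tau))/\lambda_*$ and has $\int u^2dt=(a+o(\tau))/\lambda_*$. Likewise, each incomplete swing in the window lasts at most $(\tau+o(\tau))/\lambda_*$. Integrating $\dot q=\beta-u^2$ gives, for small $\eps$,
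$$|q(t)-(\beta-a/\tau)(t-t_\eps)|\leq C\tau$$
on the window, with $C$ independent of $K$. A second integration gives
$$0\geq y(t_\eps+K\tau)-y(t_\eps)\geq\tau^2\left((\beta-a/\tau)K^2/2-CK\right).$$
Thus $\limsup(\beta-a/\tau)\leq2C/K$ for every $K$. For a minimum the signs are reversed.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Assume (c), and consider a subsequence as in Lemma \ref{limitcurve}. By Proposition \ref{virial2} and \eqref{Ebar},
\begin{equation}\label{adiabatic}
\sigma=\frac{2\bar E}{2\alpha+1},\qquad\bar E=\frac{\Vert v_\perp\Vert^2}2\left(\frac{\lambda(x)}{\lambda(p)}\right)^{\frac2{2\alpha+1}}.
\end{equation}
So $x$ solves \eqref{limit}. This equation has $C^1$ coefficients, hence a unique solution. Since the sequence and $T$ were arbitrary, the whole family converges locally uniformly to it. This proves (a) and the last assertion. Clearly (a) implies (b).

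Assume (b). By Lemma \ref{nec1}, (i) holds. By Lemma \ref{nec2}, for good $\zeta$ the limit motion solves the smooth system \eqref{modellimit} with $\sigma=\mu\bar E$.

Take $0<\beta<\mu$. For the solution of this system with data $\zeta_0=(0,0,1)$, the function $\bar y$ has a strict maximum over some interval $[-T',T']$ at $t=0$. Let $\zeta=(y_0,q_0,E_0)$ be good and close to $\zeta_0$. For small $\eps$, the maximum of $y$ over $[-T',T']$ is then attained away from the endpoints. There $q=0$, so conservation of the Hamiltonian gives
$$E_*=E_0+q_0^2/2+\beta\Big(\max_{[-T',T']}y-y_0\Big).$$
This is a continuous function of $\eps$. As $\eps\to0$ it has a limit $E_*(\zeta)$, and $E_*(\zeta)\to1$ as $\zeta\to\zeta_0$. Hence $e=\eps^2E_*$ takes every small positive value, and Lemma \ref{turning} gives
$$\liminf_{e\to0^+}\frac{A(e)}{eP(e)}\geq\frac\beta{E_*(\zeta)}.$$
Letting $\zeta\to\zeta_0$ and then $\beta\to\mu$, the lower limit is at least $\mu$. The same argument with $\mu<\beta<3$ and minima shows that the upper limit is at most $\mu$. So $eP(e)/A(e)\to1/\mu$, and (ii) follows from Lemma \ref{criterion}. \qed

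\section{The proof in arbitrary codimension}

\subsection{Suitable coordinates}

Assume the hypotheses of Theorem \ref{Main2}, with $k\geq2$ and $v\neq0$, and fix $T>0$. As in section \ref{S3}, for $|t|\leq T$ the motions stay in a compact set and approach $M$ uniformly.

Only $g_k$ can be flat. Let $l=k-1$ if it is, and $l=k$ otherwise. For $i\leq l$ the profile $g_i$ has finite order $2m_i$, with $m_1<\dots<m_l$. The function $\varphi_i(r)=\operatorname{sign}(r)g_i(r)^{1/(2m_i)}$ is smooth and $\varphi_i'(0)>0$. Replacing $f_i$ by $\varphi_i\circ f_i$ does not change $U_{\rm eff}$. So we may assume $g_i(r)=r^{2m_i}$ for $i\leq l$.

Let $m=m_1\cdots m_l$, $\nu=\eps^{1/m}$ and $d_i=m/m_i$. These are integers with $d_1>\dots>d_l\geq1$. A function depending on $\nu$ is $O^*(\nu^N)$ if it and each of its derivatives is $O(\nu^{N-\eta})$ on compact sets, for every $\eta>0$. For errors along a curve we use the same symbol, with no condition on derivatives.

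\begin{lema}\label{flat}
Suppose that $g_k$ is flat, and let $V=\eps^{-2}g_k$. There is a function $\tilde V=O^*(1)$ on $\R$ which equals $V$ on $J(\eps^2\Vert v\Vert^2)$ and is at least $\Vert v\Vert^2$ elsewhere.
\end{lema}
\begin{proof}
The Landau--Kolmogorov inequality on a half line states that
$$\Vert\phi^{(j)}\Vert_\infty\leq C_{j,N}\Vert\phi\Vert_\infty^{1-j/N}\Vert\phi^{(N)}\Vert_\infty^{j/N},\qquad0<j<N$$
(\cite{DL}, chapter 2). For small $r>0$, apply it on $(-\infty,r]$ to the function equal to $g_k$ on $[0,r]$ and to zero elsewhere. This function is smooth by flatness, and its supremum is $g_k(r)$ by (i). Hence $|g_k^{(j)}(r)|\leq C_{j,\eta}\,g_k(r)^{1-\eta}$ for every $\eta>0$. The same holds for small $r<0$.

So each derivative of $V$ is $O(\eps^{-2\eta})$ on $J(2\eps^2\Vert v\Vert^2)$. Let $\chi$ be smooth and nondecreasing, equal to the identity up to $\Vert v\Vert^2$ and constant from $2\Vert v\Vert^2$ on. Take $\tilde V=\chi\circ V$ near the origin, extended by this constant.
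\end{proof}

In the flat case we replace $V$ by $\tilde V$, which does not affect the motions.

Near $M$, the set $M_l=[f_1=\dots=f_l=0]$ is a submanifold. On it define, for $i,j\leq l$,
$$\Lambda_i=\lambda_i^{2m_i/(m_i+1)}=\lambda_i^{2/(2\alpha_i+1)},\qquad B_{ij}=\Lambda_j^{-1/2}df_i(n_j).$$
The matrix $B$ is lower triangular and $B_{ii}^{2m_i}=\Lambda_i$. Let $y$ be the nearest point projection onto $M_l$, and define $\xi=(\xi_1,\dots,\xi_l)$ by
$$f_i=\sum_{j\leq i}B_{ij}(y)\,\xi_j.$$
Then $(y,\xi)$ is a diffeomorphism from a neighbourhood of $M$ onto an open subset of $M_l\times\R^l$. At $\xi=0$ we have $dy(n_j)=0$ and $d\xi_i(n_j)=\Lambda_j^{1/2}\delta_{ij}$. Let $q\in T_y^*M_l$ and $p_i$ be the conjugate momenta. The kinetic energy at $\xi=0$ is thus $\frac12\Vert q\Vert^2+\frac12\sum\Lambda_ip_i^2$.

Put $\xi_i=\nu^{d_i}s_i$ and $h_i=p_i^2/2+s_i^{2m_i}$. Then
$$\eps^{-2}f_i^{2m_i}=\Big(B_{ii}s_i+\sum_{j<i}\nu^{d_j-d_i}B_{ij}s_j\Big)^{2m_i}=\Lambda_is_i^{2m_i}+O^*(\nu).$$
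Therefore the Hamiltonian has the form
\begin{equation}\label{H}
H=G+\sum_{i=1}^l\Lambda_i(y)h_i+R,\qquad G=O^*(1),\quad R=O^*(\nu).
\end{equation}
Here $G=\frac12\Vert q\Vert^2$ if $l=k$, and $G=\frac12\Vert q\Vert^2+\tilde V(f_k(y))$ if $l=k-1$. The motion equations are
\begin{equation}\label{Ham}
\dot s_i=\nu^{-d_i}\partial_{p_i}H,\qquad\dot p_i=-\nu^{-d_i}\partial_{s_i}H,\qquad\dot y=\partial_qH,\qquad\dot q=-\partial_yH.
\end{equation}
By conservation of energy and the triangular form of $B$, all the variables stay in a fixed compact set for $|t|\leq T$. The initial value of $h_i$ is
$$\theta_i=\frac{\langle v,n_i(p)\rangle^2}{2\Lambda_i(p)}.$$

\subsection{The adiabatic invariants}

We eliminate the oscillators one at a time, beginning with the fastest. A Hamiltonian \emph{of level $j$} is a function of $z=(s_j,p_j,\dots,s_l,p_l,y,q,\vartheta)$, where $\vartheta\in\R^{j-1}$ is a parameter, which has the form \eqref{H} with the sum starting at $i=j$ and with $G=G(y,q,\vartheta)$. For any function $\chi$ of $z$, let $X_\chi$ be the vector field given by $\dot\vartheta=0$ and by \eqref{Ham} with $\chi$ in place of $H$. An \emph{approximate orbit} is a family of curves indexed by $\nu$, defined on subintervals of $[-T,T]$ and contained in a fixed compact set, such that $\dot z=X_H(z)+O^*(\nu)$.

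\begin{lema}\label{averaging}
Suppose that $h_j$ is bounded away from zero on an approximate orbit of level $j$. Then $h_j$ varies by $O^*(\nu)$ along it. If $j<l$, then the variables other than $s_j,p_j$, together with $h_j$ as a new parameter, are within $O^*(\nu)$ of an approximate orbit of level $j+1$.
\end{lema}
\begin{proof}
After multiplying $R$ by a cutoff equal to one near the curves, we may assume that it is supported in a fixed compact subset of $[h_j>0]$. Put $H_0=H-R$ and
$$Y_\chi=\partial_{p_j}\chi\,\partial_{s_j}-\partial_{s_j}\chi\,\partial_{p_j}.$$
On $[h_j>0]$ the flow $\phi_t$ of $Y_{h_j}$ is periodic, with a smooth period $\mathcal T(h_j)$. Denote by $\langle\,\cdot\,\rangle$ the average along it.

Suppose that $H=H_0+\bar R+R_N$, where $\bar R=O^*(\nu)$ is invariant under $\phi_t$, $R_N=O^*(\nu^N)$, and both are supported in a fixed compact subset of $[h_j>0]$. This holds for $N=1$ with $\bar R=0$. Define
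$$\chi=\frac1{\Lambda_j\mathcal T}\int_0^{\mathcal T}t\,(R_N-\langle R_N\rangle)\circ\phi_t\,dt=O^*(\nu^N).$$
Then $Y_\chi H_0=-\Lambda_jY_{h_j}\chi=\langle R_N\rangle-R_N$. Since $d_j\geq1$ and $d_j-d_i\geq1$ for $i>j$,
$$X_{\nu^{d_j}\chi}=Y_\chi+O^*(\nu^{N+1}).$$
The time one map $\Phi$ of this compactly supported field differs from the identity by $O^*(\nu^N)$. By Taylor's formula and $2N\geq N+1$,
$$H\circ\Phi=H+Y_\chi H_0+O^*(\nu^{N+1})=H_0+\bar R+\langle R_N\rangle+O^*(\nu^{N+1}).$$
This is the same form with $N+1$ in place of $N$. Being a Hamiltonian flow, $\Phi$ conjugates $X_{H\circ\Phi}$ to $X_H$. So $\Phi^{-1}$ takes approximate orbits of $H$ to approximate orbits of $H\circ\Phi$, moving them by $O^*(\nu)$.

We stop at $N=d_j+1$, where $X_{R_N}=O^*(\nu)$. The transformed curves are then an approximate orbit of $H_0+\bar R$. This function depends on $(s_j,p_j)$ only through $h_j$, and smoothly so. Hence $\dot h_j=O^*(\nu)$ along the transformed curves. Regarding $h_j$ as a parameter and absorbing $\Lambda_jh_j$ into $G$ gives a Hamiltonian of level $j+1$.
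\end{proof}

\begin{cor}\label{invariants}
For $i\leq k-1$, $h_i\to\theta_i$ uniformly on $[-T,T]$.
\end{cor}
\begin{proof}
The motion is an approximate orbit of level one. Suppose that we have reached level $j\leq k-1$ on the whole of $[-T,T]$. If $\theta_j>0$, apply Lemma \ref{averaging} on the largest interval around zero where $h_j\geq\theta_j/2$. There $h_j=\theta_j+O^*(\nu)$, so this interval is $[-T,T]$ for small $\nu$, and we may pass to the next level.

By assumption $\theta_j$ can vanish only for $j=k-1$. In that case fix $\eta>0$. By the lemma, $h_j$ varies by $o(1)$ on any interval where $h_j\geq\eta$. Since it starts at $o(1)$, it stays below $2\eta$ for small $\nu$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{Main2}]
Since $x_\eps$ is at distance $O(\nu)$ from $y$, it suffices to show that every sequence $\eps_j\to0$ has a subsequence along which $y$ converges to the stated motion. Identify $q$ with a tangent vector of $M_l$. By \eqref{H} and \eqref{Ham},
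\begin{equation}\label{slow}
\dot y=q+O^*(\nu),\qquad D_tq=-\tilde V'(f_k(y))\grad f_k-Z,\qquad Z=\sum_{i\leq l}h_i\grad\Lambda_i+O^*(\nu).
\end{equation}
Here $D$ and the gradients are those of $M_l$, and the term with $\tilde V'$ is absent if $l=k$.

Suppose that $l=k$, so that $M_l=M$. Along a subsequence, $y$ and $q$ converge uniformly to Lipschitz limits $x$ and $\dot x$. By Corollary \ref{invariants} and the conservation of $H$, the function $h_k$ converges uniformly to a Lipschitz function $\bar h$. In the limit,
$$\nabla_{\dot x}\dot x=-\sum_{i<k}\theta_i\grad\Lambda_i-\bar h\grad\Lambda_k,\qquad\tfrac12\Vert\dot x\Vert^2+\sum_{i<k}\theta_i\Lambda_i(x)+\bar h\Lambda_k(x)={\rm const}.$$
Differentiating the second relation and using the first gives $\Lambda_k\,d\bar h/dt=0$. Hence $\bar h=\theta_k$, and the potential is $\sum\theta_i\Lambda_i=U_{\rm eff}$.

Suppose that $l=k-1$. Then $M$ is the hypersurface $[f_k=0]$ of $M_l$. Define $\lambda$, $n$ and $\kappa$ for $f_k$ on $M_l$; along $M$ we have $\lambda=\lambda_k$ and $n=n_k$. Split $q=un+w$ with $w\perp n$. The computation of section \ref{S3}, applied to \eqref{slow}, gives
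$$\dot u=-\lambda\tilde V'(f_k(y))+b+cu,\qquad b=\langle w,D_wn\rangle-\langle Z,n\rangle+O^*(\nu),\quad c=\langle w,\kappa\rangle.$$
It also gives \eqref{tangential}, with the additional terms $-Z+O^*(\nu)$ on the right. So $y$, $w$, $\lambda$, $b$ and $c$ converge uniformly along a subsequence, by the Arzel\`a--Ascoli theorem and Corollary \ref{invariants}.

Define $r(t)=\int_0^t\lambda u$. Then $r=f_k(y)+O^*(\nu)=f_k(x_\eps)+O^*(\nu)$. By Lemma \ref{flat},
$$\tilde V(r)\leq\Vert v\Vert^2/2+o(1),\qquad\tilde V'(f_k(y))=\tilde V'(r)+O^*(\nu)=V'(r)+O^*(\nu).$$
Absorbing the last error into $b$, we see that $(r,u)$ is a radial sequence. As in Lemma \ref{limitcurve}, the limit $x$ of $y$ verifies $\bar c=\frac d{dt}\log\lambda_k(x)$ and
$$\nabla_{\dot x}\dot x=-\sigma\kappa-\sum_{i<k}\theta_i\grad_M\Lambda_i.$$
By Proposition \ref{virial2} and \eqref{Ebar}, the formulas \eqref{adiabatic} hold with $\langle v,n_k(p)\rangle^2$ in place of $\Vert v_\perp\Vert^2$. By \eqref{kappa}, $\sigma\kappa$ is then the gradient on $M$ of the last term of $U_{\rm eff}$. This finishes the proof.
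\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
It suffices to give an example involving only the one or two profiles in question. The others can be added on Euclidean factors $\R$, with nonzero initial velocity, and they decouple. If a profile does not verify the Hypothesis, Theorem \ref{Main} provides a smooth example. In it $v_\perp\neq0$, by the remark after Lemma \ref{limitcurve}.

Now let two profiles have order $2m$. Composing $f_1$ and $f_2$ with diffeomorphisms of $\R$, we may assume that both are $r^{2m}$ near zero. Take $N=\R\times\R^2$, with coordinates $(y,\xi)$ and momenta $(q,\pi)$. For a smooth family $S(y)$ of positive symmetric matrices, take the kinetic energy and the functions
$$\tfrac12q^2+\tfrac12\langle S(y)\pi,\pi\rangle,\qquad(f_1,f_2)=S(y)^{1/(2m)}\xi.$$
For $y\leq2$, let $S=\operatorname{diag}(\Lambda(y),1)$, where $1\leq\Lambda\leq2$, $\Lambda\not\equiv1$, and $\Lambda=1$ outside $(0,1)$. For $y\geq2$, let $S$ have eigenvectors $(1,1)$ and $(1,-1)$ with eigenvalues $\Lambda_+(y)$ and $1$. Here $\Lambda_+$ is nondecreasing, equal to $1$ for $y\leq3$ and to $10$ for $y\geq4$. Start at the origin with $\dot y=2$ and $\dot\xi=(1,1)$. The total energy is $3$.

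Put $h_i=\pi_i^2/2+\eps^{-2}\xi_i^{2m}$. For $y\leq2$ the Hamiltonian is $q^2/2+\Lambda(y)h_1+h_2$, so $h_1=h_2=1/2$ exactly. Hence $y(t)$ is independent of $\eps$ and reaches $y=2$ at a fixed time. At that time the first oscillator is ahead of the second, on the same periodic orbit, by the time
$$\Delta=\int(\Lambda(y(t))-1)\,dt>0.$$
This number is independent of $\eps$, whereas the period of that orbit is a constant multiple of $\eps^{1/m}$.

Along one sequence $\eps\to0$, the number $\Delta$ is an even multiple of the half period. The motion then enters the region $y\geq2$ in the subspace $[\xi_1=\xi_2,\ \pi_1=\pi_2]$, which is invariant there by symmetry. On it the Hamiltonian is $q^2/2+2\Lambda_+(y)h_1$ and $h_1$ is conserved. So $q^2/2+\Lambda_+(y)=3$ and the particle is reflected. It returns through the first region and never reaches $y=4$.

Along another sequence, $\Delta$ is an odd multiple of the half period. The motion then lies in the invariant subspace $[\xi_1=-\xi_2,\ \pi_1=-\pi_2]$, where the Hamiltonian is $q^2/2+2h_1$. The particle continues with $\dot y=2$ and reaches $y=5$ at a time independent of $\eps$. Therefore the family does not converge.
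\end{proof}

\end{document}
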